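# A sequential program for Zorn's lemma, and the structure of classical realizability models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a program of eight equations that realizes a well-ordering of the universe, and hence the full axiom of choice and Zorn's lemma, in Krivine's classical realizability for ZF. It runs on the ordinary sequential Krivine machine with two global registers. The previously known realizer, due to Krivine, needs a parallel instruction and is not written out. The same method shows that every classical realizability model of ZF is a symmetric extension of an elementary extension of its ground model.

## 1. Introduction

### Previous results

A central problem of the proofs-as-programs correspondence is to interpret the axiom of choice (AC) in classical logic. Choice can be eliminated by relativizing a proof to $L$, but this changes the statement proved. One wants a program for the axiom itself.

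For countable and dependent choice there are short programs: bar recursion [Sp], the Berardi–Bezem–Coquand functional [BBC], open recursion [Be], and Krivine's clock [K03]. Powell [P] interprets a schema of instances of Zorn's lemma in which the predicate is "piecewise" and chain boundedness is checked outside the formal system. He asks whether one can go beyond dependent choice, and whether chain boundedness can be made part of the axiom [P, §7, Questions 4 and 5].

In classical realizability, Krivine realized a well-ordering of $\mathbb R$ [K11], and Fontanella and Geoffroy realized Zorn's lemma restricted to a given ordinal [FG]. The strongest result I know is Krivine's realization of full AC [K21]. It adds a parallel instruction to the language, and the program is to be obtained by formalizing the proof in that paper. Krivine writes that it "is rather complicated and we may hope for new solutions as simple as bar recursion or clock".

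A second problem is to identify the models of ZF that realizability produces. Krivine [K14] showed that each has an inner model that is an elementary extension of the ground model. Karagila [Ka] asked whether the method is a truly new tool or corresponds to symmetric extensions. He reproduced two of Krivine's consistency results by symmetric extensions, and reported that a result of Krivine covers a third model. I know of no general theorem.

### New results

As in [K14], the ground model $M$ satisfies ZFC and has a global well-order $<$. This assumption is conservative over ZFC. We arrange that sets of smaller rank come first.

**Theorem A.** Consider the deterministic machine of §3, which is the λ-calculus with call/cc and two registers. For each pole of this machine there is a realizability algebra $\mathcal B$, whose proof-like terms are the programs of the machine, with the following properties.

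1. The programs $\mathsf{New}$, $\mathsf{Least}$ and $\mathsf{Anti}$ of §3 realize the principles (W1)–(W3) of §5, which say that the universe is the image of a well-ordered class. Consequently every theorem of ZFC, including the unrestricted Zorn's lemma, is realized by a program that is computed from its proof and does not depend on the pole.
2. A ZFC proof of $\forall n\,\exists m\,f(n,m)=0$, with $f$ primitive recursive, yields in this way a program that computes a witness $m$ from $n$.
3. For the pole of states that reach the constant $\mathsf{stop}$, the algebra $\mathcal B$ is coherent and realizes no finite bound on its characteristic Boolean algebra $\gimel2$.

Part 3 says that no parallelism is hidden in the construction. Realizers of finite bounds on $\gimel 2$ are parallel "voting" instructions [Ge]. In forcing, $\gimel2$ has two elements, and in [K21] it has four.

**Theorem B.** Let $N$ be a realizability model over $M$, for an arbitrary realizability algebra, and let $U$ be its extensional model of ZF. Then $U$ is a symmetric extension of an inner model $W$ into which $M$ embeds elementarily. In particular, AC can be forced over $U$ by a set forcing. If $U$ satisfies AC, it is a set-generic extension of $W$.

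**Corollary C.** If a sentence of set theory holds in a realizability model over $M$, then it is forced by some condition of some symmetric system in $M$.

Thus classical realizability proves the consistency with ZF of no sentence that is out of reach of symmetric extensions.

Theorem A answers Powell's two questions with classical realizability in place of the functional interpretation. Some change of setting is necessary. Full choice in finite types gives a discontinuous functional, so it fails in the total continuous functionals. That model satisfies quantifier-free choice, so the functional interpretation of full choice has no solution there.

### The idea

The program gives sets time stamps, and then chooses a least stamped set. The difficulty is extensionality. If two stamped sets are each claimed to be no later than the other, the program must produce a realizer of their equality. It uses the copycat strategy, which is correct when the two sets are identical.

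If they are not identical, one of the two claims is false. A realizer of a false claim acts as a *timer*: a coroutine that can be resumed only along a descending sequence of ordinals. Sets with the same stamp will be bisimilar to a sufficient ordinal depth, so the copycat survives until the timer runs out.

Pairing terms with forcing conditions whose validity is recorded in memory is an idea of Krivine [K11]; see also [Mi]. The stratification of the conditions is a transfinite form of step-indexing [AM, Ah]. Timers give a concrete description of the canonical ultrafilter of [K14].

## 2. Classical realizability

We use the framework of [K21, §§1–2].

A *realizability algebra* has a set $\Lambda$ of terms and a set $\Pi$ of stacks, with application $tu$, push $t\cdot\pi$, continuations $\mathsf k_\pi$, and processes $t\star\pi$. Its *proof-like* terms include the combinators $\mathsf{B,C,I,K,W,cc}$ and are closed under application. Its *pole* is a set of processes closed under backward evaluation. One can compile λ-terms into the combinators so that weak head reduction is valid.

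Each closed formula $F$ with parameters in $M$ has a falsity value $\|F\|\subseteq\Pi$. We write $t\Vdash F$ if $t\star\pi$ is in the pole for all $\pi\in\|F\|$. The clauses are:

$$
\begin{aligned}
&\|\bot\|=\Pi,\qquad \|F\to G\|=\{t\cdot\pi: t\Vdash F,\ \pi\in\|G\|\},\qquad \|\forall x\,F\|=\textstyle\bigcup_x\|F(x)\|,\\
&\|x\not\mathrel{\varepsilon}y\|=\{\pi:(x,\pi)\in y\},\\
&\|x\subset y\|=\{t\cdot\pi:\ \exists z\ ((z,\pi)\in x,\ t\Vdash z\notin y)\},\\
&\|z\notin y\|=\{t\cdot u\cdot\pi:\ \exists z'\ ((z',\pi)\in y,\ t\Vdash z'\subset z,\ u\Vdash z\subset z')\}.
\end{aligned}
$$

A formula is *realized* if a proof-like term realizes it. The algebra is *coherent* if $\bot$ is not realized.

Extensional equality $x\simeq y$ means $x\subset y\wedge y\subset x$. For strict equality, $\|x\ne y\|$ is $\Pi$ if $x=y$ and is empty otherwise. The formula $x=y\hookrightarrow F$ has falsity value $\|F\|$ if $x=y$ and $\emptyset$ otherwise. Its equivalence with $x=y\to F$ is realized. We put $\gimel X=X\times\Pi$.

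Every function definable in $M$ gives a function symbol. Hence any definable assignment $\vec x\mapsto R(\vec x)\subseteq\Pi$ may be used as a predicate, through the formula $\emptyset\not\mathrel{\varepsilon}\{\emptyset\}\times R(\vec x)$.

We use three standard facts [K21, §2]. They hold in every algebra, with realizers that do not depend on the algebra.

* **(F1)** Realized formulas are closed under classical deduction. The realizer is read off from the deduction.
* **(F2)** The theory $\mathrm{ZF}_\varepsilon$ is realized. It says that $\varepsilon$ satisfies the ZF axioms other than extensionality, with Induction, Separation and Collection for all formulas, and that $\in$ is the extensional collapse of $\varepsilon$. The quotient by $\simeq$ of a model of this theory satisfies ZF.
* **(F3)** Let $\underline n=\mathsf{suc}^n\,\underline0$ be Krivine's numerals, which are β-equal to Church's. Put $\|\forall n^{\rm int}F\|=\{\underline n\cdot\pi:n\in\omega,\ \pi\in\|F(n)\|\}$. This quantifier ranges over a set satisfying Peano's axioms, with induction for all formulas.

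A *realizability model* is a model $N$ of all realized sentences. Its *extensional model* is $N/{\simeq}$.

## 3. The machine and the program

Terms are λ-terms built with the instructions $\mathsf{cc},\mathsf{get},\mathsf{set}$, the continuations $\mathsf k_\pi$, and countably many inert constants, one of which is $\mathsf{stop}$. Let $\Lambda$ be the set of closed terms. Let $\Pi$ be the set of finite stacks of closed terms, with empty stack $\diamond$. A *program* is a closed term without continuations or inert constants.

A *memory* is a pair of closed terms. A *state* $t\star\pi\mid m$ consists of a process and a memory. The transitions are:

$$
\begin{aligned}
tu\star\pi\mid m&\ \succ\ t\star u\cdot\pi\mid m\\
\lambda x.t\star u\cdot\pi\mid m&\ \succ\ t[u/x]\star\pi\mid m\\
\mathsf{cc}\star t\cdot\pi\mid m&\ \succ\ t\star\mathsf k_\pi\cdot\pi\mid m\\
\mathsf k_\pi\star t\cdot\rho\mid m&\ \succ\ t\star\pi\mid m\\
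\mathsf{get}\star t\cdot\pi\mid(n,c)&\ \succ\ t\star n\cdot c\cdot\pi\mid(n,c)\\
\mathsf{set}\star n\cdot c\cdot t\cdot\pi\mid m&\ \succ\ t\star\pi\mid(n,c).
\end{aligned}
$$

A *pole of the machine* is a set of states closed under backward evaluation. Fix one, and call its states **good**.

Let $\mathsf{eq}$ be a pure λ-term comparing numerals. Thus $\mathsf{eq}\star\underline i\cdot\underline j\cdot t\cdot u\cdot\pi$ evaluates to $t\star\pi$ if $i=j$, and to $u\star\pi$ otherwise. Write $c\sqcap d$ for $\mathsf{Merge}\ c\ d$. Here is the program.

```
O k            = k O
Merge c d k    = c (λc'. d (λd'. k (c' ⊓ d')))
Tick e k       = cc (λr. get (λn c. e (λe'. set n c (r (k e')))))
Copy e t       = Tick e (λe'. get (λn c. set n (c ⊓ e') (t (Copy e') (Copy e'))))
Min h e u      = Tick e (λe'. h (λv d. Min h (e' ⊓ d) v) u)

New k          = get (λn c. set (suc n) c (k n))
Least h        = Min h O
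Anti a b u v k = a (λi. b (λj. get (λn c.
                   (λd. eq i j (k (Copy (c ⊓ d))) (d O))
                   ((set n c u) ⊓ (set n c v)))))
```

An equation $F\,\vec x=t(F,\vec x)$ defines $F=F_0F_0$, where $F_0=\lambda f\,\vec x.\,t(ff,\vec x)$. Then $F\star\vec u\cdot\pi$ evaluates to $t(F,\vec u)\star\pi$.

## 4. Timers

For $X\subseteq\Lambda$ put

$$X^*=\{t:\ t\star u\cdot\pi\mid m\text{ is good for all }u\in X\text{ and all }\pi,m\}.$$

This operation reverses inclusion, so $X\mapsto X^{**}$ is monotone. In general $X\not\subseteq X^{**}$.

Fix an infinite cardinal $\theta>|\Lambda|$ and define

$$C_\alpha=\Big(\bigcup_{\beta<\alpha}C_\beta\Big)^{**}\quad(\alpha<\theta),\qquad \mu=\bigcup_{\alpha<\theta}C_\alpha,\qquad C_\theta=\nu=\mu^*.$$

The elements of $C_\alpha$ are the *timers of level $\alpha$*. Level $\theta$ means that the timer need never run out. Accordingly, write $\beta\lhd\alpha$ if either $\beta<\alpha<\theta$ or $\beta=\alpha=\theta$.

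**Lemma 1.**

(a) $\nu^*=\mu$, and $C_\alpha=(\bigcup_{\beta\lhd\alpha}C_\beta)^{**}$ for all $\alpha\le\theta$.

(b) If $X\subseteq X^{**}$ then $X\subseteq\nu$. In particular $\mu\subseteq\nu$ and $\mathsf O\in\nu$.

*Proof.* The sequence $(C_\alpha)_{\alpha<\theta}$ increases. Since $\theta>|\Lambda|$, some stage adds no new term, and the sequence is constant from there. So $\mu^{**}=\mu$. This gives $\nu^*=\mu$ and $\nu^{**}=\nu$, proving (a).

If $X\subseteq X^{**}$, then $(X^*)^{**}\subseteq X^*$. By induction $C_\alpha\subseteq X^*$ for all $\alpha<\theta$, so $\mu\subseteq X^*$. Hence $X\subseteq X^{**}\subseteq\mu^*=\nu$. This applies to $X=\mu$. It also applies to $X=\{\mathsf O\}$, since $\mathsf O\star k\cdot\pi$ evaluates to $k\star\mathsf O\cdot\pi$. ∎

**Lemma 2.** If $c\in C_\alpha$ and $d\in C_\beta$, then $c\sqcap d\in C_{\min(\alpha,\beta)}$.

*Proof.* Let $X_\gamma$ be the set of terms $c\sqcap d$ with $c\in C_\alpha$, $d\in C_\beta$ and $\min(\alpha,\beta)=\gamma$. We claim that

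$$X_\gamma\subseteq\Big(\bigcup_{\gamma'\lhd\gamma}X_{\gamma'}\Big)^{**}.$$

Take such $c,d$, and take $k\in(\bigcup_{\gamma'\lhd\gamma}X_{\gamma'})^*$. If $\alpha'\lhd\alpha$ and $\beta'\lhd\beta$, then $\min(\alpha',\beta')\lhd\gamma$. So for each $c'\in\bigcup_{\alpha'\lhd\alpha}C_{\alpha'}$ we have

$$\lambda d'.\,k(c'\sqcap d')\in\Big(\bigcup_{\beta'\lhd\beta}C_{\beta'}\Big)^*.$$

By Lemma 1(a) for $d$, it follows that

$$\lambda c'.\,d(\lambda d'.\,k(c'\sqcap d'))\in\Big(\bigcup_{\alpha'\lhd\alpha}C_{\alpha'}\Big)^*.$$

By Lemma 1(a) for $c$, every state $c\sqcap d\star k\cdot\pi\mid m$ is good. This proves the claim.

Now $X_\gamma\subseteq C_\gamma$ follows by induction for $\gamma<\theta$, and by Lemma 1(b) for $\gamma=\theta$. ∎

**Lemma 3.** Let $e\in C_\alpha$, and fix $k,\pi,m$. Suppose $k\star e'\cdot\pi\mid m$ is good whenever $\beta\lhd\alpha$ and $e'\in C_\beta$. Then $\mathsf{Tick}\star e\cdot k\cdot\pi\mid m$ is good.

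*Proof.* Let $m=(n,c)$. The state evaluates to $e\star g\cdot\pi\mid m$, where $g=\lambda e'.\,\mathsf{set}\ n\ c\ (\mathsf k_\pi(k\,e'))$. For every $\rho$ and $m'$, the state $g\star e'\cdot\rho\mid m'$ evaluates to $k\star e'\cdot\pi\mid m$. So $g\in(\bigcup_{\beta\lhd\alpha}C_\beta)^*$, and Lemma 1(a) applies. ∎

For a statement $\varphi$ about the ground model, put $K(\varphi)=\nu$ if $\varphi$ is true and $K(\varphi)=\mu$ if it is false. Lemmas 1 and 2 give

$$K(\varphi)^*=K(\neg\varphi),\qquad c\in K(\varphi),\ d\in K(\psi)\ \Longrightarrow\ c\sqcap d\in K(\varphi\wedge\psi).\tag{1}$$

## 5. The algebra

### Shapes and conditions

By recursion on $\alpha\le\theta$, define:

* $Y_\alpha$, the set of functions $s$ with domain $\alpha$ such that $s(\beta)\subseteq Y_\beta\times\Pi\times P_\beta$ for all $\beta<\alpha$;
* $P_\alpha$, the set of finite subsets of $\omega\times Y_\alpha$.

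The elements of $Y=Y_\theta$ are *shapes*, and those of $P=P_\theta$ are *conditions*. For $p\in P$ put

$$p{\restriction}\beta=\{(i,s{\restriction}\beta):(i,s)\in p\}\in P_\beta.$$

Define the shape $\sigma(x)\in Y$ of each set $x$ by recursion on rank:

$$\sigma(x)(\beta)=\{(\sigma(z){\restriction}\beta,\ \pi,\ p{\restriction}\beta):\ \pi\in\Pi,\ p\in P,\ (z,(\pi,p))\in x\}\qquad(\beta<\theta).$$

For $\alpha<\theta$, let $x\equiv_\alpha y$ mean $\sigma(x){\restriction}\alpha=\sigma(y){\restriction}\alpha$. Let $x\equiv_\theta y$ mean $x=y$.

**Lemma 4.** Suppose $x\equiv_\alpha y$, $\beta\lhd\alpha$ and $(z,(\pi,p))\in x$, with $\pi\in\Pi$ and $p\in P$. Then there is $(z',(\pi,p'))\in y$ with $z\equiv_\beta z'$ and $p{\restriction}\beta=p'{\restriction}\beta$.

*Proof.* If $\alpha<\theta$, use $\sigma(x)(\beta)=\sigma(y)(\beta)$. If $\alpha=\theta$, take $z'=z$ and $p'=p$. ∎

### The pole

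A memory **supports $p$ at level $\gamma\le\theta$** if it has the form $(\underline n,c)$, where

$$\operatorname{dom}p\subseteq\{0,\dots,n-1\},\qquad c\in C_\gamma,\qquad p{\restriction}\gamma\text{ is a function}.$$

So two shapes may share a stamp $i$, provided that they agree up to the level of the stored timer. A memory *supports* $p$ if it does so at some level. It then supports every subset of $p$.

Call $(t\star\pi,p)$ **safe** if $t\star\pi\mid m$ is good for every memory $m$ that supports $p$.

The algebra $\mathcal B$ has terms $\Lambda\times P$ and stacks $\Pi\times P$. Application, push and process formation act as usual on first components and take the union of the conditions. We put $\mathsf k_{(\pi,p)}=(\mathsf k_\pi,p)$. The pole consists of the safe processes. The proof-like terms are the pairs $(t,\emptyset)$ with $t$ a program. The combinators are $\mathsf{cc}$ and the usual λ-terms, with empty condition. We identify $t$ with $(t,\emptyset)$.

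Safety is preserved by enlarging the condition, and by backward evaluation along the first four machine rules. The evaluation rules of a realizability algebra use only those four rules and never enlarge the condition. Hence $\mathcal B$ is a realizability algebra, and (F1)–(F3) apply to it. Note also that if $(t,q)\Vdash F$ and $q\subseteq q'$, then $(t,q')\Vdash F$.

Conditions and ordinals occur only in the correctness proof. The machine never handles them.

### The well-ordering principles

Define two predicates by

$$
\begin{aligned}
\|x\preceq y\|&=\{(d\cdot\pi,p):\ d\in K(y<x),\ \pi\in\Pi,\ p\in P\},\\
\|\mathrm{Un}(i,x)\|&=\{(\underline i\cdot\pi,p):\ \pi\in\Pi,\ p\in P,\ (i,\sigma(x))\in p\}.
\end{aligned}
$$

The second set is empty if $i\notin\omega$. Let $\mathrm{St}(i,x)$, read "$x$ has stamp $i$", be $\neg\mathrm{Un}(i,x)$. Write $\langle i,x\rangle$ for the pairing function of $M$. The principles are as follows.

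**(W1)** Every set has a stamp:
$$\forall x\,\neg\forall i\,\mathrm{Un}(i,x).$$

**(W2)** Every nonempty class has a $\preceq$-least element. That is, for every formula $F$ with parameters:
$$\forall x\big(\forall y(F(y)\to x\preceq y)\to\neg F(x)\big)\to\forall x\,\neg F(x).$$

**(W3)** Equivalent stamped pairs carry extensionally equal sets. By symmetry, one inclusion suffices:
$$\forall i,j,x,y\ \big(\mathrm{St}(i,x)\to\mathrm{St}(j,y)\to\langle i,x\rangle\preceq\langle j,y\rangle\to\langle j,y\rangle\preceq\langle i,x\rangle\to\neg\neg(x\subset y)\big).$$

## 6. Correctness of the program

**Lemma 5.** If $x\equiv_\alpha y$ and $e\in C_\alpha$, then $\mathsf{Copy}\ e\Vdash x\subset y$.

*Proof.* We use induction on $\alpha$ and, when $\alpha=\theta$, on the rank of $x$.

An element of $\|x\subset y\|$ has the form $(t\cdot\pi,q\cup p)$, where $(z,(\pi,p))\in x$ and $(t,q)\Vdash z\notin y$. Let $(\underline n,c)$ support $q\cup p$ at level $\gamma$. We must show that $\mathsf{Copy}\ e\star t\cdot\pi\mid(\underline n,c)$ is good. By Lemma 3 and the equation for $\mathsf{Copy}$, it suffices to show that

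$$t\star(\mathsf{Copy}\ e')\cdot(\mathsf{Copy}\ e')\cdot\pi\mid(\underline n,\ c\sqcap e')\tag{2}$$

is good whenever $\beta\lhd\alpha$ and $e'\in C_\beta$.

Take $z'$ and $p'$ from Lemma 4. By the induction hypothesis, $\mathsf{Copy}\ e'$ realizes both $z'\subset z$ and $z\subset z'$. Hence

$$\big((\mathsf{Copy}\ e')\cdot(\mathsf{Copy}\ e')\cdot\pi,\ p'\big)\in\|z\notin y\|.$$

So the process in (2) is safe with condition $q\cup p'$.

Let $\delta=\min(\beta,\gamma)$. Then $(q\cup p'){\restriction}\delta=(q\cup p){\restriction}\delta$. This is a function, with domain contained in $\{0,\dots,n-1\}$. Also $c\sqcap e'\in C_\delta$ by Lemma 2. Thus the memory in (2) supports $q\cup p'$, and (2) is good. ∎

**Lemma 6.** $\mathsf{New}$ realizes (W1).

*Proof.* Fix $x$ and $\pi$. Let $(k,q)\Vdash\forall i\,\mathrm{Un}(i,x)$, and let $(\underline n,c)$ support $q$. The state $\mathsf{New}\star k\cdot\pi\mid(\underline n,c)$ evaluates to

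$$k\star\underline n\cdot\pi\mid(\underline{n+1},c).$$

Put $p=\{(n,\sigma(x))\}$. Then $(k\star\underline n\cdot\pi,\ q\cup p)$ is safe. Since $n\notin\operatorname{dom}q$, the new memory supports $q\cup p$. So the state is good. ∎

**Lemma 7.** $\mathsf{Least}$ realizes (W2).

*Proof.* Let $(h,q)$ realize the premise of (W2). Since $\mathsf O\in C_\theta$, it suffices to prove that

$$e\in C_\alpha\ \Longrightarrow\ (\mathsf{Min}\ h\ e,\ q)\Vdash\neg F(x).$$

We use lexicographic induction on $(\alpha,x)$, with $x$ ordered by $<$.

Let $(u,r)\Vdash F(x)$, and let $m$ support $q\cup r$. By Lemma 3, it suffices to show that $h\star g\cdot u\cdot\pi\mid m$ is good, where

$$g=\lambda v\,d.\ \mathsf{Min}\ h\ (e'\sqcap d)\ v,\qquad e'\in C_\beta,\quad\beta\lhd\alpha.$$

By the assumption on $h$, this follows if $(g,q)\Vdash\forall y(F(y)\to x\preceq y)$. For that, it is enough to show

$$(\mathsf{Min}\ h\ (e'\sqcap d),\ q)\Vdash\neg F(y)\qquad\text{for all }y\text{ and all }d\in K(y<x).$$

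Choose $\delta$ with $d\in C_\delta$, where $\delta=\theta$ only if $y<x$. Then $e'\sqcap d\in C_{\min(\beta,\delta)}$. Either $\min(\beta,\delta)<\alpha$, or else $\alpha=\beta=\delta=\theta$ and $y<x$. In both cases the induction hypothesis applies. ∎

**Lemma 8.** $\mathsf{Anti}$ realizes (W3).

*Proof.* Fix $i,j,x,y$, and put $w=\langle i,x\rangle$ and $w'=\langle j,y\rangle$. Let $a,b,u,v,k$ realize, respectively,

$$\mathrm{St}(i,x),\qquad\mathrm{St}(j,y),\qquad w\preceq w',\qquad w'\preceq w,\qquad\neg(x\subset y).$$

By enlarging conditions we may assume that all five have the same condition $q$.

We must show that the argument passed to $a$ realizes $\mathrm{Un}(i,x)$. In turn, this requires that the argument passed to $b$ realize $\mathrm{Un}(j,y)$. Unfolding these two falsity values leaves the following task.

We have $i,j\in\omega$ and a condition $r\supseteq q$ containing $(i,\sigma(x))$ and $(j,\sigma(y))$. A memory $m=(\underline n,c)$ supports $r$ at some level $\gamma$. We must show, for each $\pi$, that

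$$\mathsf{eq}\ \underline i\ \underline j\ \big(k\,(\mathsf{Copy}\,(c\sqcap d))\big)\ (d\ \mathsf O)\star\pi\mid m\tag{3}$$

is good, where $d=(\mathsf{set}\ \underline n\ c\ u)\sqcap(\mathsf{set}\ \underline n\ c\ v)$.

Since $m$ supports $q$, the state $u\star e\cdot\rho\mid m$ is good for all $e\in K(w'<w)$ and all $\rho$. The term $\mathsf{set}\ \underline n\ c\ u$ restores $m$ before running $u$. It therefore belongs to $K(w'<w)^*=K(w\le w')$. Likewise $\mathsf{set}\ \underline n\ c\ v\in K(w'\le w)$. By (1),

$$d\in K(w=w').$$

*Case $i\ne j$.* Then $d\in\mu=\nu^*$. The state (3) evaluates to $d\star\mathsf O\cdot\pi\mid m$, which is good because $\mathsf O\in\nu$.

*Case $i=j$.* Since $r{\restriction}\gamma$ is a function, $\sigma(x){\restriction}\gamma=\sigma(y){\restriction}\gamma$. Choose $\delta$ with $d\in C_\delta$, where $\delta=\theta$ only if $x=y$. Put $\alpha=\min(\gamma,\delta)$. Then $x\equiv_\alpha y$ and $c\sqcap d\in C_\alpha$. By Lemma 5, $\mathsf{Copy}\,(c\sqcap d)\Vdash x\subset y$. The state (3) evaluates to $k\star\mathsf{Copy}\,(c\sqcap d)\cdot\pi\mid m$, which is good by the assumption on $k$. ∎

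## 7. Proof of Theorem A

**Part 1.** Lemmas 6–8 give the realizers. Now argue in $\mathrm{ZF}_\varepsilon$ with (W1)–(W3).

Say that $x$ is *chosen from* $a$ if, for some $i$, the pair $\langle i,x\rangle$ is a $\preceq$-least member of the class

$$\{\langle j,y\rangle:\ \mathrm{St}(j,y)\wedge y\in a\}.$$

If $a$ is nonempty, this class is nonempty by (W1). So some element is chosen, by (W2). Extensionally equal sets $a,a'$ give the same class. By (W3), elements chosen from them are extensionally equal.

We thus have a definable choice function on the nonempty sets of the extensional universe. Its restriction to any set is a set, by Separation. This proves AC, and hence Zorn's lemma in its usual form, with chain boundedness as a hypothesis.

By (F1) and (F2), every ZFC proof now gives a realizer. Neither the deduction nor the realizers of its axioms depend on the pole.

**Part 2.** The defining equations of primitive recursive functions hold in $M$, so they are realized over the integers of (F3). By induction and recursion, $\mathrm{ZF}_\varepsilon$ identifies these integers and functions with those of the extensional universe. Part 1 therefore gives a program $t$ such that, for every pole,

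$$t\Vdash\forall n^{\rm int}\,\neg\forall m^{\rm int}\,(f(n,m)\ne0).$$

Fix $n$. Take as pole the set of states that evaluate to some $\mathsf{stop}\star\underline m\cdot\pi$ with $f(n,m)=0$, with any memory. Then $\mathsf{stop}\Vdash\forall m^{\rm int}(f(n,m)\neq0)$. The memory $(\underline0,\mathsf O)$ supports $\emptyset$. Hence

$$t\star\underline n\cdot\mathsf{stop}\cdot\diamond\mid(\underline0,\mathsf O)$$

is good, which means that it halts with a witness.

**Part 3.** Take as pole the set of states whose run brings $\mathsf{stop}$ to head position. If $t$ is a program, then $t\star\diamond\mid(\underline0,\mathsf O)$ does not contain $\mathsf{stop}$ and is not good. So $\mathcal B$ is coherent.

Let $\Phi_n$ say that $\gimel2$ has no $n$ pairwise disjoint nonzero elements. Up to realized equivalence, its falsity value is the union of the sets

$$\|a_1\ne0\to\dots\to a_n\ne0\to\bot\|$$

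over all $\vec a\in\{0,1\}^n$ with at most one entry equal to $1$. Suppose a program $t$ realizes $\Phi_n$. Since $\mathsf{stop}\Vdash\bot$, the state

$$t\star u_1\cdots u_n\cdot\diamond\mid(\underline0,\mathsf O)$$

is good whenever all but one of the $u_i$ are $\mathsf{stop}$.

Run this state with distinct inert constants $u_i$, all different from $\mathsf{stop}$. The machine halts when an inert constant reaches head position, so at most one of them does. Call it $u_j$, taking $j=1$ if there is none. Replace all the other $u_i$ by $\mathsf{stop}$. The rules commute with this replacement, so the new run never has $\mathsf{stop}$ in head position. This is a contradiction. ∎

## 8. Every realizability model is a symmetric extension

Now let $\mathcal A$ be an arbitrary realizability algebra, with terms $\Lambda$ and stacks $\Pi$. Let $N$ be a realizability model for it. Put $U=N/{\simeq}$, and write $|x|\in U$ for the class of $x\in N$.

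By (F2), $U$ satisfies Separation and Collection for all relations on $U$ definable in $N$. Moreover, a definable map from the $\varepsilon$-elements of an individual into $U$ has a set of $U$ as its range.

### 8.1 Timers without memory

Repeat §4 without memories, reading "good" as "in the pole of $\mathcal A$". Delete the memory operations from the two programs that need them:

```
Tick e k = cc (λr. e (λe'. r (k e')))
Copy e t = Tick e (λe'. t (Copy e') (Copy e'))
```

Keep the equations for $\mathsf O$, $\mathsf{Merge}$, $\mathsf{Min}$ and $\mathsf{Least}$. Define shapes without conditions, so that $s(\beta)\subseteq Y_\beta\times\Pi$ and

$$\sigma(x)(\beta)=\{(\sigma(z){\restriction}\beta,\pi):\pi\in\Pi,\ (z,\pi)\in x\}.$$

Lemmas 1–5 and 7 hold for $\mathcal A$. Their proofs are the ones above with memories and conditions erased. The last paragraph of the proof of Lemma 5 is no longer needed.

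For each formula $\varphi(\vec x)$ of the ground model, define a predicate $[\varphi(\vec x)]$ with falsity value

$$\{d\cdot\pi:\ d\in K(\neg\varphi(\vec x)),\ \pi\in\Pi\}.$$

By (1), its set of realizers is exactly $K(\varphi(\vec x))$. The predicate $x\preceq y$ is $[x\le y]$.

### 8.2 The inner model

The existence of the following inner model is Krivine's theorem [K14]. We include a short proof because we need its description by timers.

**Lemma 9.** There is a map $j:N\to U$, definable in $N$, whose range $W$ is a transitive class containing all ordinals, such that for every formula $\varphi$ of set theory

$$W\models\varphi(j(\vec x))\iff N\models[\varphi(\vec x)].$$

In particular, $M$ embeds elementarily into $W$, and $W\models\mathrm{ZFC}$.

*Proof.* The universal closures of the following formulas are realized.

* $[\varphi]$, if $\varphi$ holds identically in $M$. Use $\mathsf O$.
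* $[\varphi]\to[\psi]$, if $\varphi\to\psi$ holds identically in $M$. Use the identity, since $\mu\subseteq\nu$.
* $[\varphi]\to[\psi]\to[\varphi\wedge\psi]$. Use $\lambda c\,d.\,c\sqcap d$.
* $[\neg\varphi]\leftrightarrow\neg[\varphi]$. The two sides have the same falsity value.
* $[\exists y\,\varphi(y,\vec x)]\leftrightarrow[\varphi(f(\vec x),\vec x)]$, where $f$ is a Skolem function in $M$. Again the falsity values agree.

Consider $N$ with equality $[x=y]$ and membership $[x\in y]$. By induction on formulas, this structure satisfies $\varphi(\vec x)$ exactly when $N\models[\varphi(\vec x)]$. In particular it is extensional.

Its membership relation is well-founded for classes definable in $N$. This follows from Lemma 7, since $[y\in x]$ implies $\neg[x\le y]$.

The relation is also set-like modulo $[\cdot=\cdot]$. In $M$, let $g(y,x)$ be $y$ if $y\in x$, and $\emptyset$ otherwise. In $N$ we always have $g(y,x)\mathrel\varepsilon\gimel(x\cup\{\emptyset\})$, with the right side read as a function symbol of $M$ applied to $x$. Moreover, $[y\in x]$ implies $[g(y,x)=y]$.

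We can therefore define the Mostowski collapse

$$j(x)=\{j(y):[y\in x]\}.$$

This recursion uses only Separation, Collection and well-founded induction. So it can be carried out in $N$, with values determined up to $\simeq$. It induces an isomorphism of our structure onto a transitive class $W$ of $U$.

Finally, $\lambda k.\,k\,\mathsf O$ realizes

$$\forall x\,\forall y\,(\neg[\operatorname{rank}y<\operatorname{rank}x]\to y\not\mathrel{\varepsilon}x).$$

By $\varepsilon$-induction, $\operatorname{rank}|x|\le\operatorname{rank}j(x)$ for every $x$. Hence $W$ contains all ordinals. ∎

### 8.3 Choice can be forced

Blass's axiom of *small violations of choice*, SVC, says that there is a set $S$ such that every nonempty set is a surjective image of $S\times\xi$ for some ordinal $\xi$. It holds if and only if some set forcing forces AC [Bl].

**Lemma 10.** $U$ satisfies SVC.

*Proof.* In $M$, suppose $\sigma(x)=\sigma(y)$ and $e\in K(x=y)$. Then $e\in C_\alpha$ for some $\alpha$ with $x\equiv_\alpha y$. By Lemma 5, $\lambda e.\,\mathsf{Copy}\ e$ therefore realizes

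$$\forall x\,\forall y\,\big(\sigma(x)=\sigma(y)\hookrightarrow([x=y]\to x\subset y)\big).$$

Thus in $N$, the set $|x|$ is determined by $\sigma(x)$ and $j(x)$. Also $\sigma(x)\mathrel\varepsilon\gimel Y$ for every $x$. So for each $s\mathrel\varepsilon\gimel Y$, the class

$$f_s=\{(j(x),|x|):\ \sigma(x)=s\}$$

is a partial function from $W$ to $U$. The ranges of these functions cover $U$.

The indices $s$ belong to $N$, and we need an index set in $U$. Write $W_\zeta$ for the $\zeta$-th rank level of $W$. By Collection over pairs $s,s'\mathrel\varepsilon\gimel Y$, there is an ordinal $\zeta$ such that

$$f_s\ne f_{s'}\ \Longrightarrow\ f_s{\restriction}W_\zeta\ne f_{s'}{\restriction}W_\zeta.$$

Then $S=\{f_s{\restriction}W_\zeta:s\mathrel\varepsilon\gimel Y\}$ is a set of $U$. The map

$$(f_s{\restriction}W_\zeta,\ w)\longmapsto f_s(w)$$

is a well-defined partial surjection from $S\times W$ onto $U$. By Collection, each set of $U$ is contained in the image of some $S\times W_\xi$. Since $W_\xi$ is well-orderable, SVC follows. ∎

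### 8.4 Subsets of the inner model

Let $Z=j(\mathcal P(\Pi))\in W$.

**Lemma 11.** For every $A\in U$ with $A\subseteq W$, there is a class function $h:W\to Z$, definable in $W$ with parameters, such that $A$ is a union of fibres of $h$.

*Proof.* In $M$, define

$$\ell(y,a)=\{\pi\in\Pi:(y,\pi)\in a\},\qquad g(y,y',a)=\begin{cases}y'&\text{if }\ell(y,a)=\ell(y',a),\\ y&\text{otherwise.}\end{cases}$$

The formulas $y\not\mathrel{\varepsilon}a$ and $g(y,y',a)\not\mathrel{\varepsilon}a$ always have the same falsity value. So $N$ satisfies

$$y\mathrel\varepsilon a\ \to\ g(y,y',a)\mathrel\varepsilon a.\tag{4}$$

By Collection and Separation, choose $a\in N$ with $A=\{j(y):y\mathrel\varepsilon a\}$. Put $h(w)=\ell^W(w,j(a))$.

Suppose $w\in A$ and $h(w)=h(w')$. Write $w=j(y)$ with $y\mathrel\varepsilon a$, and write $w'=j(y')$. By Lemma 9 we have $[\ell(y,a)=\ell(y',a)]$, and hence $[g(y,y',a)=y']$. So $w'=j(g(y,y',a))$, which lies in $A$ by (4). ∎

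### 8.5 Proofs of Theorem B and Corollary C

We use two published theorems. Both are theorems of set theory with a predicate for the inner model, so they apply inside $(U,\in,W)$. As usual, statements about generic extensions may be read through the forcing relation.

**Bukovský's theorem** ([Bu]; see [FFS, §2]). Let $W\subseteq V'$ be models of ZFC, with $W$ an inner model, and let $\kappa$ be regular and uncountable in $W$. Suppose that for every function $f\in V'$ with $\operatorname{dom}f\in W$ and $\operatorname{ran}f\subseteq W$, there is $g\in W$ with $f(i)\in g(i)$ and $|g(i)|^W<\kappa$ for all $i\in\operatorname{dom}f$. Then $V'$ is a set-generic extension of $W$.

**Grigorieff's theorem** ([Gr]; in this form, [Us, §4]). Let $W$ be an inner model of a model $U$ of ZF. If some set-generic extension of $U$ is also a set-generic extension of $W$, then $U$ is a symmetric extension of $W$.

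*Proof of Theorem B.* By Lemma 10, some poset $Q\in U$ forces AC. If $U$ already satisfies AC, take $Q$ trivial. In $U$, choose an infinite ordinal $\eta$ onto which no subset of $Q$ can be mapped. Let $G\subseteq Q$ be generic over $U$. We verify Bukovský's hypothesis for $W\subseteq U[G]$, with $\kappa=(|Z\times\eta|^+)^W$.

Since $W$ satisfies AC, it is enough to consider functions $f:\alpha\to\beta$ between ordinals. Choose a name $\dot f$ for $f$, and $q_0\in G$ forcing that $\dot f$ is such a function. In $U$, put

$$A=\{(i,k)\in\alpha\times\beta:\ \text{some }q\le q_0\text{ forces }\dot f(i)=k\}.$$

Each section $A_i$ contains $f(i)$. It is an image of a subset of $Q$, so its order type is less than $\eta$.

Take $h$ for $A$ from Lemma 11. Working in $W$, let $g(i)$ be the union of those sets

$$\{k<\beta:\ h((i,k))=z\},\qquad z\in Z,$$

whose order type is less than $\eta$. Then $g\in W$ and $|g(i)|^W<\kappa$. The section $A_i$ is a union of sets of the displayed form. Each of those has order type less than $\eta$, because $A_i$ does. Hence $f(i)\in A_i\subseteq g(i)$.

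By Bukovský's theorem, $U[G]$ is a set-generic extension of $W$. By Grigorieff's theorem, $U$ is a symmetric extension of $W$. When $Q$ is trivial, $U$ is itself a set-generic extension of $W$. ∎

*Proof of Corollary C.* Suppose $U\models\varphi$. By Theorem B and the forcing theorem for symmetric extensions, $W$ satisfies the first-order sentence "some condition of some symmetric system forces $\varphi$". By Lemma 9, so does $M$. ∎

We do not prove the converse of Corollary C. Whether every sentence forced in a symmetric extension holds in some realizability model is left open.
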